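# Calibrated Krylov Methods Without Loss of Accuracy

Claude

*Autonomous unpublished manuscript*

Large linear systems are usually solved with Krylov methods, which must often be stopped while the error is still substantial. A probabilistic linear solver describes this error with a Gaussian distribution. Existing solvers face a trade-off. Those that converge like Krylov methods are not calibrated, because the iterate depends nonlinearly on the right-hand side. Those that are calibrated lack the adaptive convergence of Krylov methods.

We prove that this trade-off can be removed. Averaging the Jacobian of a Krylov method over the combinations of three simulated right-hand sides gives a linear solver. Its error is exactly Gaussian, and has exactly the same second-moment matrix as the error of the original method. The cost is four times as many matrix-vector products. The result covers CG, BayesCG, MINRES, LSQR and GMRES, for every matrix to which they apply, every Gaussian prior and every number of iterations. We also give a finite algorithm that comes within a factor $1+\eta$ of the same mean square error, and deduce a two-sided description of average-case GMRES for arbitrary nonnormal matrices.

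## 1 Introduction

The subject of this paper is the error made in solving

$$Ax^*=b \tag{1}$$

with a limited number of matrix-vector products, where $A\in\mathbb R^{d\times d}$ is invertible. A probabilistic linear solver starts from a prior $\mathcal N(x_0,\Sigma_0)$ for $x^*$ and returns a distribution $\mathcal N(\hat x,\hat\Sigma)$. The mean should be as accurate as a good classical method of similar cost. The output should also be *calibrated*: when $x^*$ is drawn from the prior, the error $x^*-\hat x$ should have the reported law.

Both properties matter when (1) is one step of a larger computation, such as a Bayesian inverse problem or a Gaussian process regression. There the Gaussian form allows the solver error to be integrated out analytically, and calibration is what justifies doing so.

### 1.1 Linear Solvers

Krylov methods such as the conjugate gradient method [CG; Hestenes and Stiefel, 1952] and GMRES [Saad and Schultz, 1986] apply a polynomial in $A$ that is fitted to the right-hand side. They therefore need no spectral information and exploit favourable structure in $A$ automatically. For the same reason their iterates are nonlinear in $b$.

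This nonlinearity cannot be removed just by fixing a good polynomial. The best fixed polynomial defines *ideal GMRES* [Greenbaum and Trefethen, 1994]. Toh [1997] gave $4\times4$ matrices for which the ratio of the worst-case GMRES residual to the ideal one tends to zero.

Nevertheless, polynomials and subspaces from one solve are often reused in later ones [Nachtigal et al., 1992, Simoncini and Gallopoulos, 1995, Embree et al., 2025]. To our knowledge, no such scheme has been shown to match the accuracy of GMRES on every matrix.

### 1.2 Probabilistic Numerical Methods

Hennig [2015] interpreted linear solvers as Gaussian inference on the matrix inverse. Cockayne et al. [2019] placed the prior on $x^*$ and obtained the Bayesian conjugate gradient method (BayesCG). Bartels et al. [2019] extended this view to GMRES.

The BayesCG mean converges geometrically, but its covariance after $m$ steps satisfies $\operatorname{tr}(\Sigma_m\Sigma_0^{-1})=d-m$ however small the error is. The cause is that conditioning ignores the dependence of the search directions on $b$. Cockayne et al. [2019] left calibration as an open problem. They also noted that their rate is governed by $\kappa(\Sigma_0A^\top A)$, which is often much larger than $\kappa(A)$.

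Two lines of work followed. The first keeps the CG iterate and estimates a covariance from further iterations [Reid et al., 2020, 2023]. Vyas et al. [2025] randomised this procedure and proved a calibration result, which requires the further iterations to be continued until the system is solved.

The second pushes the prior through an affine iteration [Cockayne et al., 2021]. Hegde et al. [2026] proved that every affine iteration with $x^*$ as a fixed point is calibrated. They describe the state of the field as a *calibration-convergence tradeoff*, and identify the restriction to affine methods as a strong limitation. We show that, up to a constant factor in cost, this restriction loses nothing relative to Krylov methods.

**Contribution** The paper establishes the following.

- A Krylov method can be converted into an exactly calibrated solver with the same mean square error in every inner-product norm, using four times as many matrix-vector products (Theorem 4). The comparison is an identity for each matrix. It needs no spectral information, and no relation between the prior and the matrix or preconditioner.
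- The converted solver is a polynomial iteration plus a low-rank correction. Consequently, average-case GMRES lies between ideal GMRES in the Frobenius norm and its deflated version (Proposition 6).
- The integral defining the solver can be replaced by finitely many small least-squares problems. The resulting algorithm uses eight times as many products, is exactly calibrated, and increases the mean square error by a factor of at most $1+\eta$, for any chosen $\eta>0$ (Theorem 8).

The proof of Theorem 4 uses the Hermite calculation behind the classical Gaussian covariance identity [see Houdré et al., 1998]. Jacobians of CG were studied by Gratton et al. [2014] for sensitivity analysis. The new observation is that a random three-dimensional subspace produces exactly the correlations in the covariance identity, while all Krylov solves within that subspace share their matrix-vector products.

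Section 2 constructs the solver, and Section 3 describes its structure and convergence. Section 4 treats the prior and Section 5 the finite algorithm. Section 6 discusses limitations. All proofs are in the supplement.

## 2 Methods

Throughout, arithmetic is exact, $\Sigma_0$ is positive-definite, $r_0=b-Ax_0$ and $\langle v,w\rangle_N=v^\top Nw$. Unless stated otherwise, $x^*\sim\mathcal N(x_0,\Sigma_0)$. We assume that this prior can be sampled.

**Definition 1** (Calibration). *Suppose a solver uses random variables $Z$, independent of $x^*$, and returns $\mathcal N(\hat x,\hat\Sigma)$. It is* calibrated *if $\hat\Sigma$ does not depend on $b$ and, almost surely,*
$$x^*-\hat x\mid Z\ \sim\ \mathcal N(0,\hat\Sigma).$$

This is the strong calibration of Cockayne et al. [2021], required for almost every value of $Z$. It gives exact coverage for the interval reported for each linear functional of $x^*$. It also makes the test statistic $(x^*-\hat x)^\top\hat\Sigma^+(x^*-\hat x)$ exactly chi-squared, with $\operatorname{rank}\hat\Sigma$ degrees of freedom.

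### 2.1 Krylov Solvers

A Krylov method generates vectors that depend linearly on $r_0$, such as $r_0,Ar_0,\dots,A^mr_0$, and then combines them nonlinearly. The following definition isolates this property.

**Definition 2** (Krylov Solver). *A method $x_m=x_0+\varphi(r_0)$ is a* Krylov solver *if:*

1. *There is a linear map $T$ such that $\varphi(r)$ can be computed from $Tr$ without further matrix-vector products. One evaluation of $T$ is called a* sweep.
2. *The map $\varphi$ is odd, satisfies $\|\varphi(r)\|_2\le C\|r\|_2$ for some constant $C$, and is rational outside the zero set of a nonzero polynomial.*

The principal examples are the *minimal-error methods*. Fix a positive-definite $N$ and matrices $S_1,\dots,S_m$, none depending on $b$. Set $M_i=N^{-1}A^\top S_i$ and

$$x_m=\operatorname*{arg\,min}_{x\,\in\, x_0+\operatorname{span}(M_1r_0,\dots,M_mr_0)}\|x^*-x\|_N . \tag{2}$$

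A sweep returns $r$ and the vectors $S_ir$, $M_ir$ and $AM_ir$. These determine the projection (2), because

$$\langle M_ir,v\rangle_N=(S_ir)^\top Av\qquad\text{for all }v. \tag{3}$$

The second condition of Definition 2 is checked in the supplement. With $P$ a fixed preconditioner, the standard methods arise as follows.

| Method | $N$ | $M_i$ | $S_i$ |
|---|---|---|---|
| CG ($A$, $P$ positive-definite) | $A$ | $(P^{-1}A)^{i-1}P^{-1}$ | $M_i$ |
| GMRES (MINRES if $A=A^\top$, $P=I$) | $A^\top A$ | $(P^{-1}A)^{i-1}P^{-1}$ | $AM_i$ |
| LSQR | $A^\top A$ | $(A^\top A)^{i-1}A^\top$ | $AM_i$ |
| BayesCG mean | $\Sigma_0^{-1}$ | $\Sigma_0A^\top S_i$ | $(A\Sigma_0A^\top)^{i-1}$ |

In each case a sweep uses the same number of products as $m$ iterations. Any other method with iterates in the same space has at least as large an error in the $N$-norm.

### 2.2 The Averaged Solver

Let $\sigma$ be the uniform probability measure on the unit sphere $\mathbb S^2\subset\mathbb R^3$, and let $Df$ denote the Jacobian of $f$. The construction rests on the following identity.

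**Proposition 3** (Three-Probe Identity). *Let $f:\mathbb R^d\to\mathbb R^{d'}$ satisfy the second condition of Definition 2. Let $g\in\mathbb R^d$ and $G\in\mathbb R^{d\times3}$ have independent standard Gaussian entries. Then*
$$\mathcal Af:=\int_{\mathbb S^2}Df(Gu)\,\sigma(\mathrm du)$$
*converges absolutely almost surely, and*
$$\mathbb E\big[(\mathcal Af)(\mathcal Af)^\top\big]=\mathbb E\big[f(g)f(g)^\top\big].$$

Thus the random linear map $\mathcal Af$ has the same second moments on a Gaussian input as the nonlinear map $f$. We apply this to the error of a Krylov solver.

Draw $\xi_1,\xi_2,\xi_3\sim\mathcal N(0,\Sigma_0)$, independently of each other and of $x^*$. Form the *probes* $z_j=A\xi_j$ and let $Z=[z_1,z_2,z_3]$. The *averaged solver* is defined by

$$M=\int_{\mathbb S^2}D\varphi(Zu)\,\sigma(\mathrm du),\qquad J=I-MA, \tag{4}$$

$$\hat x=x_0+Mr_0,\qquad \hat\Sigma=J\Sigma_0J^\top . \tag{5}$$

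None of these $d\times d$ matrices needs to be formed.

**Theorem 4** (Calibration Without Loss of Accuracy). *For every invertible $A$, every $x_0$ and $\Sigma_0$, and every Krylov solver, the averaged solver is well-defined almost surely and has the following properties.*

1. ***Cost.*** *The mean $\hat x$ is determined by four sweeps, applied to $r_0,z_1,z_2,z_3$. Each sample from $\mathcal N(\hat x,\hat\Sigma)$ requires one further probe and its sweep.*
2. ***Calibration.*** *Almost surely, $x^*-\hat x\mid Z\sim\mathcal N(0,\hat\Sigma)$.*
3. ***Accuracy.*** *With $x_m$ the iterate of the original solver,*
$$\mathbb E\big[(x^*-\hat x)(x^*-\hat x)^\top\big]=\mathbb E\,\hat\Sigma=\mathbb E\big[(x^*-x_m)(x^*-x_m)^\top\big]. \tag{6}$$

Equation (6) gives equality of the mean square errors for every linear functional and in every inner-product norm. The averaged solver therefore reproduces the whole mean square convergence curve of the original method, including any superlinear phase. This remains true when the method is stopped far from convergence.

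### 2.3 Number of Probes

The proof of Proposition 3 explains the number three. With $k$ probes, the contribution of the Hermite component of odd degree $n$ is multiplied by $n\,\mathbb E[u_1^{n-1}]$, where $u$ is uniform on $\mathbb S^{k-1}$. This factor equals $n$ for $k=1$, grows like $\sqrt n$ for $k=2$, and equals one for $k=3$.

Linearising at a single probe can be arbitrarily bad. Take one step of BayesCG with $\Sigma_0=I$ and $A^\top A=\operatorname{diag}(1,\tau)$, where $0<\tau<1$. The error map $f$ satisfies $\mathbb E\|f(g)\|_2^2\le2$. It vanishes at $(0,t)$ and has norm $t(1-\tau)/\sqrt2$ at $(\tau t,t)$. Applying Cauchy–Schwarz along these segments, for $t\in[1,2]$, shows that $\mathbb E\|Df(g)\|_F^2$ is at least of order $1/\tau$ as $\tau\to0$.

## 3 The Averaged Solver as a Krylov Subspace Method

For a minimal-error method, write
$$\varepsilon_m^2=\mathbb E\|x^*-x_m\|_N^2,\qquad V_k=\operatorname{span}\{M_iz_j: i\le m,\ j\le k\},$$
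and let $\Pi_k$ be the $N$-orthogonal projector onto $V_k$. For the methods in the table, $V_k$ is a block Krylov subspace.

**Proposition 5** (Structure). *For a minimal-error method there are, almost surely, $c\in\mathbb R^m$ and a matrix $B$ with range in $V_3$ such that*
$$M=\sum_{i=1}^m c_iM_i+B .$$

The averaged solver is thus a polynomial iteration with a correction of rank at most $3m$. Neither part suffices alone. Projection onto a subspace of dimension $3m$ chosen independently of $b$ leaves a mean square error of at least $d-3m$ in the $\Sigma_0^{-1}$-norm. A fixed polynomial of the same degree loses an unbounded factor on Toh's matrices.

Theorem 4 also separates the prior from the rate of convergence. Applied to preconditioned CG, with the classical Chebyshev bound, it gives for *every* prior
$$\mathbb E\operatorname{tr}(A\hat\Sigma)\le4\left(\frac{\sqrt\kappa-1}{\sqrt\kappa+1}\right)^{2m}\operatorname{tr}(A\Sigma_0),$$
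where $\kappa$ is the ratio of the extreme eigenvalues of $P^{-1}A$. The quantity $\kappa(\Sigma_0A^\top A)$ no longer appears, and the covariance contracts at the same rate as the error.

The next consequence concerns GMRES itself. Let $\mathbb P_m$ be the set of real polynomials of degree at most $m$ with $p(0)=1$. Let $s_1\ge s_2\ge\cdots$ denote singular values.

**Proposition 6** (Average-Case GMRES). *Let $A$ be any invertible matrix. Let $\rho_m^2$ be the mean square residual after $m$ steps of unpreconditioned GMRES, with $x_0=0$ and $b\sim\mathcal N(0,I)$. Then the matrix in* (4) *satisfies $\mathbb E\|I-AM\|_F^2=\rho_m^2$, and*
$$\min_{p\in\mathbb P_m}\sum_{j>3m}s_j(p(A))^2\ \le\ \rho_m^2\ \le\ \min_{p\in\mathbb P_m}\sum_{j\ge1}s_j(p(A))^2 .$$

On average, then, fitting the polynomial to $b$ is worth no more than discarding $3m$ singular values, however nonnormal $A$ is. Moreover, three random solves yield an approximate inverse. By Markov's inequality, with probability at least $1-\delta$,
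$$\|b-AMb\|_2\le\delta^{-1/2}\rho_m\|b\|_2\qquad\text{for all } b \text{ simultaneously}.$$

The lower bound is a quantitative relative of a theorem of Brešar and Šemrl [1999]. That theorem states that if $n$ real operators are linearly dependent at every vector, then some nontrivial combination of them has rank less than $n$.

## 4 Prior Choice

The mean of the averaged CG or GMRES solver uses $\Sigma_0$ only through the probes $z_j\sim\mathcal N(0,A\Sigma_0A^\top)$. For the natural prior $\Sigma_0=(A^\top A)^{-1}$, these are white noise. For the prior $\Sigma_0=A^{-1}$ of Gaussian process regression, they are simulated data sets. In the latter case $\hat\Sigma=A^{-1}-(M+M^\top-MAM^\top)$, which is the downdate form needed in that application [Hegde et al., 2026].

Because the solver is linear, the Gaussian assumption on $x^*$ can also be relaxed.

**Proposition 7** (Other Priors and Fixed Solutions). *Construct the averaged solver from Gaussian probes as above.*

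1. *Let $x^*$ have any law $\mu$ with mean $x_0$ and covariance $\Sigma_0$. Given $Z$, the error has the law of $J(x-x_0)$ with $x\sim\mu$, and has covariance $\hat\Sigma$. Its unconditional second-moment matrix is the right-hand side of* (6), *evaluated under the Gaussian prior.*
2. *Let $x^*$ be fixed, take $\Sigma_0=\tau^2I$, and draw $x_0\sim\mathcal N(0,\tau^2I)$ independently of $Z$. Given $Z$, the law of $x^*-\hat x$ is within $\|x^*\|_2/(\tau\sqrt{2\pi})$ of $\mathcal N(0,\hat\Sigma)$ in total variation. For every positive-definite $N$,*
$$\mathbb E\|x^*-\hat x\|_N^2\le\big(1+\|x^*\|_2^2/\tau^2\big)\,\mathbb E\operatorname{tr}(N\hat\Sigma).$$

The second part gives frequentist coverage for a single deterministic system. It requires only an upper bound on $\|x^*\|_2$.

## 5 Implementation

The integral in (4) needs no additional matrix-vector products. However, its integrand may be sharply peaked, as Section 2.3 shows. We now give a finite algorithm for minimal-error methods.

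**A Finite Algorithm** By Proposition 5, a suitable coefficient vector exists once $V_3$ has been projected out. Algorithm 1 uses four more probes, arranged as two complex vectors, to compute coefficients and enlarge the projection space. Complex probes are used because the linearisations at them have a variance that can be bounded independently of $A$.

---

**Algorithm 1** Calibrated version of the minimal-error method (2). The covariance is $\hat\Sigma=J\Sigma_0J^\top$, and $J$ is returned as an operator.

1. Draw independent probes $z_1,\dots,z_7\sim\mathcal N(0,A\Sigma_0A^\top)$ and sweep each of them.
2. For $l=1,\dots,n$:
   - Draw $u_l$ uniformly from the unit sphere of $\mathbb C^2$.
   - Set $\zeta_l=2^{-1/2}\,[z_4+\mathrm iz_5,\ z_6+\mathrm iz_7]\,u_l$.
   - Let $c^{(l)}$ be the minimum-norm minimiser over $c\in\mathbb C^m$ of $\big\|(I-\Pi_3)\big(A^{-1}\zeta_l-\sum_ic_iM_i\zeta_l\big)\big\|_N$.
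3. Set $\bar c=\operatorname{Re}\frac1n\sum_lc^{(l)}$.
4. Sweep $r_0$ and set $y=x_0+\sum_i\bar c_iM_ir_0$.
5. Return $\hat x=y+\Pi_7(x^*-y)$ and $J=(I-\Pi_7)\big(I-\sum_i\bar c_iM_iA\big)$.

---

The vectors $A^{-1}\zeta_l$ and $x^*-y$ are needed only through their $N$-inner products with the $M_iz_j$. By (3) these are $(S_iz_j)^\top\zeta_l$ and $(S_iz_j)^\top(b-Ay)$, which the sweeps provide. Step 5 is the mean update of Cockayne et al. [2019, Proposition 1], with prior $\mathcal N(y,N^{-1})$ and search directions that do not depend on $b$.

**Theorem 8** (Finite Calibrated Solver). *For every minimal-error method, every $A$, $x_0$ and $\Sigma_0$, and all $m,n\ge1$, Algorithm 1 is calibrated and*
$$\mathbb E\|x^*-\hat x\|_N^2=\mathbb E\operatorname{tr}(N\hat\Sigma)\le\Big(1+\frac mn\Big)\varepsilon_m^2 .$$

**Computational Cost** Algorithm 1 uses eight sweeps. The inner products cost $\mathcal O(m^2d)$ operations, the same order as orthogonalisation in GMRES. The small least-squares problems cost $\mathcal O(nm^3)$, independently of $d$. Taking $n=\lceil m/\eta\rceil$ gives the factor $1+\eta$.

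Steps 1–3 do not involve $b$. Each further right-hand side therefore costs one sweep and $\mathcal O(md+m^2)$ operations.

**Termination Criteria** Cockayne et al. [2019] asked whether a distributional output can provide a useful stopping rule. Here one additional probe gives a valid rule. Let $\hat x_k$, $J_k$ and $\hat\Sigma_k$ be the outputs of either solver at iteration counts $m_1<m_2<\cdots$. Let $\omega\sim\mathcal N(0,\Sigma_0)$ be independent of everything else.

**Proposition 9** (Termination). *Let $\delta_k>0$ have sum $\delta$. With probability at least $1-\delta$,*
$$\|x^*-\hat x_k\|_N\le\frac{\sqrt e}{\delta_k}\,\|J_k\omega\|_N\qquad\text{for all }k.$$
*If an index $k$ is selected using only $\omega$ and the solver's own random variables, the selected output is still calibrated.*

## 6 Conclusion and Discussion

We have shown that the nonlinearity of Krylov methods does not obstruct calibrated Gaussian uncertainty quantification. Three simulated right-hand sides suffice to replace such a method by a linear one with identical mean square error. This gives a positive answer to the calibration problem of Cockayne et al. [2019], in the sense of calibration adopted in later work, and it covers nonsymmetric systems as well.

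**Interpretation** The output is the exact distribution of the solver's error under the prior. As with other probabilistic iterative methods, it is not obtained by conditioning the prior. Also, $\hat x$ matches the Krylov iterate in mean square error but is a different vector. For a particular $b$, either may be the more accurate.

**Computational Cost and Stability** We do not claim that the factors four and eight are the least possible. Algorithm 1 stores $\mathcal O(m)$ vectors, as BayesCG and GMRES do, but more than classical CG. All results assume exact arithmetic. A floating-point implementation should replace the monomial sweeps by orthogonalised block Krylov bases, and its rounding error analysis remains open.

# Supplementary Material

## S1 Proof of Theoretical Results

Let $\gamma$ be the standard Gaussian measure on $\mathbb R^d$. We use the following standard facts [Janson, 1997].

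- **R1.** There is an orthogonal decomposition $L^2(\gamma)=\bigoplus_n\mathcal H_n$ into Hermite polynomials of degree $n$. Odd functions have only odd components.
- **R2.** Each $\partial_j$ maps $\mathcal H_n$ into $\mathcal H_{n-1}$, and $\mathbb E\|\nabla h\|^2=n\,\mathbb Eh^2$ for $h\in\mathcal H_n$.
- **R3.** If $g,g'$ are jointly Gaussian standard vectors with cross-covariance $\rho I$, then $\mathbb E[h(g')\mid g]=\rho^nh(g)$ for $h\in\mathcal H_n$.
- **R4.** Let $U_sh(g)=\int h(sg+\sqrt{1-s^2}\,w)\,\gamma(\mathrm dw)$. Then $U_sh\to h$ in $L^p(\gamma)$ as $s\uparrow1$, for $h\in L^p(\gamma)$ and $p=1,2$.

The Jacobian of a Krylov iterate need not be square-integrable. The first lemma shows that it is integrable, which is enough.

**Lemma S1.** *Let $f:\mathbb R^d\to\mathbb R$ satisfy the second condition of Definition 2. Then $\nabla f\in L^1(\gamma)$, and $\nabla U_sf=s\,U_s\nabla f$ for $0<s<1$.*

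*Proof.* Write $f=p/q$ on $\{q\ne0\}$, where $p,q$ are polynomials and $q$ is nonzero. Let $\nu=\deg p+\deg q$ and fix a coordinate $j$.

On almost every line parallel to the $j$th axis, $q$ does not vanish identically. On such a line $f$ agrees, outside a finite set, with a locally bounded rational function of one variable. This function has no real poles, so it is smooth. Its derivative either vanishes identically or has at most $\nu$ zeros. Hence its variation over any segment is at most $2(\nu+1)$ times its largest absolute value there.

By Fubini's theorem, for every axis-parallel unit cube $Q$,
$$\int_Q|\partial_jf|\,\mathrm dg\le2(\nu+1)\,C\sup_{g\in Q}\|g\|_2 .$$
Summing over a tiling by cubes shows that $\partial_jf$ is integrable against every nondegenerate Gaussian density. Integration by parts against such a density is then valid line by line. Applying it to the Gaussian kernel of $U_s$ gives the second claim. □

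*Proof of Proposition 3.* Each $Gu$ is standard Gaussian, so
$$\mathbb E\int_{\mathbb S^2}\|Df(Gu)\|_F\,\sigma(\mathrm du)=\mathbb E\|Df(g)\|_F. \tag{S1}$$
This is finite by Lemma S1, which proves absolute convergence.

Both sides of the asserted identity are symmetric matrices, so it is enough to compare their quadratic forms. Replacing $f$ by $a^\top f$, we may assume that $f$ is scalar. We must then show that $\mathbb E\|\mathcal Af\|_2^2=\mathbb Ef^2$.

First let $h=\sum_{n\text{ odd}}h_n$ be a smooth function with $h_n\in\mathcal H_n$ and $\sum_nn\,\mathbb Eh_n^2<\infty$. For $u,v\in\mathbb S^2$, the vectors $Gu$ and $Gv$ have cross-covariance $(u^\top v)I$. By R1–R3,
$$\mathbb E\langle\nabla h(Gu),\nabla h(Gv)\rangle=\sum_{n\text{ odd}}n\,(u^\top v)^{n-1}\,\mathbb Eh_n^2 .$$
If $u$ and $v$ are independent with law $\sigma$, then $u^\top v$ is uniform on $[-1,1]$, by Archimedes' theorem. For odd $n$ we have $\frac12\int_{-1}^1nt^{n-1}\,\mathrm dt=1$. Integrating over $u$ and $v$ therefore gives
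$$\mathbb E\|\mathcal Ah\|_2^2=\sum_{n\text{ odd}}\mathbb Eh_n^2=\mathbb Eh^2 . \tag{S2}$$

Now $f$ is odd and lies in $L^2(\gamma)$. Hence (S2) applies to $U_sf=\sum_ns^nf_n$ and to the differences $U_sf-U_{s'}f$. By R4, $\mathcal AU_sf$ is Cauchy in mean square as $s\uparrow1$, and its limit has second moment $\mathbb Ef^2$.

By Lemma S1 and R4, $\nabla U_sf\to\nabla f$ in $L^1(\gamma)$. Applying (S1) to $U_sf-f$ shows that $\mathcal AU_sf\to\mathcal Af$ in mean. The two limits agree, which completes the proof. □

*Proof of Theorem 4.* Let $L=\Sigma_0^{1/2}$. Write $x^*-x_0=Lg$ and $Z=ALG$, with $g$ and $G$ independent and standard Gaussian. The error of the original solver is
$$x^*-x_m=f(g),\qquad f(g):=Lg-\varphi(ALg).$$
The map $f$ satisfies the hypothesis of Proposition 3, and $Df(Gu)=(I-D\varphi(Zu)A)L$. Since $A$ and $L$ are invertible, the integral (4) converges absolutely almost surely, and $\mathcal Af=JL$.

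Since $r_0=A(x^*-x_0)$, we have
$$x^*-\hat x=J(x^*-x_0). \tag{S3}$$
The matrix $J$ depends only on $Z$, which is independent of $x^*$. This proves calibration and the first equality in (6). The second equality is Proposition 3, because $\hat\Sigma=(\mathcal Af)(\mathcal Af)^\top$.

It remains to count products. For $u\in\mathbb S^2$ and $t\in\mathbb R$, linearity gives
$$T(Zu+tr_0)=\sum_{j=1}^3u_j\,Tz_j+t\,Tr_0 .$$
Four sweeps therefore determine $\varphi(Zu+tr_0)$ for all $u$ and $t$. Almost surely, for almost every $u$, the point $Zu$ lies in the open set where $\varphi$ is rational. Hence the four sweeps determine
$$Mr_0=\int_{\mathbb S^2}\frac{\mathrm d}{\mathrm dt}\varphi(Zu+tr_0)\Big|_{t=0}\,\sigma(\mathrm du).$$
A sample from the output is $\hat x+\xi-M(A\xi)$, with a fresh $\xi\sim\mathcal N(0,\Sigma_0)$. It is obtained in the same way from the sweep of $A\xi$. □

*Verification of Definition 2 for minimal-error methods.* The vector $\varphi(r)$ is the $N$-orthogonal projection of $A^{-1}r$ onto $\operatorname{span}(M_1r,\dots,M_mr)$. Thus $\varphi$ is odd and $\|\varphi(r)\|_N\le\|A^{-1}r\|_N$.

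Choose an index set $\mathcal I$ of the largest size for which the vectors $(M_ir)_{i\in\mathcal I}$ are independent for some $r$. Their Gram determinant is a nonzero polynomial in $r$. Wherever it does not vanish, these vectors are a basis of the span, by maximality of $\mathcal I$. On that set, Cramer's rule gives
$$\varphi(r)=\sum_{i\in\mathcal I}c_i(r)M_ir \tag{S4}$$
with rational coefficients $c_i$. □

*Proof of Proposition 5.* Differentiating (S4) gives, almost surely and for almost every $u$,
$$D\varphi(Zu)=\sum_{i\in\mathcal I}c_i(Zu)M_i+\sum_{i\in\mathcal I}(M_iZu)\,\nabla c_i(Zu)^\top .$$
The second sum has range in $V_3$. So the integrand of (4) lies in the linear space
$$\operatorname{span}(M_1,\dots,M_m)+\{B:\operatorname{range}B\subseteq V_3\}.$$
This space is finite-dimensional and does not depend on $u$. It therefore contains the integral $M$. □

*Proof of Proposition 6.* Take $\Sigma_0=A^{-1}A^{-\top}$, so that $b\sim\mathcal N(0,I)$. Then $A\hat\Sigma A^\top=(I-AM)(I-AM)^\top$. Multiplying (6) by $A$ and $A^\top$ and taking traces gives $\mathbb E\|I-AM\|_F^2=\rho_m^2$.

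By Proposition 5, $I-AM=p(A)-AB$ with $p\in\mathbb P_m$ and $\operatorname{rank}(AB)\le3m$. The Eckart–Young theorem gives $\|I-AM\|_F^2\ge\sum_{j>3m}s_j(p(A))^2$. Taking expectations proves the lower bound.

For the upper bound, the GMRES residual has norm at most $\|p(A)b\|_2$ for each $p\in\mathbb P_m$, and $\mathbb E\|p(A)b\|_2^2=\|p(A)\|_F^2$. □

*Proof of Proposition 7.* Equation (S3) holds for every $x^*$ and $x_0$. The first part follows from it and from (6).

In the second part, $x^*-x_0\sim\mathcal N(x^*,\tau^2I)$. With $\Phi$ the standard normal distribution function, the total variation distance from this law to $\mathcal N(0,\tau^2I)$ is
$$2\Phi\Big(\frac{\|x^*\|_2}{2\tau}\Big)-1\le\frac{\|x^*\|_2}{\tau\sqrt{2\pi}}.$$
Applying $J$ cannot increase this distance. Given $Z$, the mean square error is $\operatorname{tr}(N\hat\Sigma)+\|Jx^*\|_N^2$. Finally,
$$\|Jx^*\|_N^2\le\|N^{1/2}J\|_F^2\,\|x^*\|_2^2=\tau^{-2}\|x^*\|_2^2\operatorname{tr}(N\hat\Sigma).\qquad\square$$

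For Theorem 8 we need the complex form of the Hermite decomposition [Itô, 1952]. Let $w$ be a standard complex Gaussian vector, so that $\mathbb E\,ww^{\mathsf H}=I$, where $\mathsf H$ denotes the conjugate transpose. Let $\partial_j,\bar\partial_j$ be the Wirtinger derivatives. Write $\partial h$ and $\bar\partial h$ for the matrices with columns $\partial_jh$ and $\bar\partial_jh$.

- **C1.** There is an orthogonal decomposition $L^2=\bigoplus_{p,q}\mathcal H_{p,q}$, and $h(e^{\mathrm i\theta}w)=e^{\mathrm i(p-q)\theta}h(w)$ for $h\in\mathcal H_{p,q}$.
- **C2.** The operators $\partial_j$ and $\bar\partial_j$ lower $p$ and $q$ by one, respectively. For $h\in\mathcal H_{p,q}$, we have $\mathbb E\|\partial h\|^2=p\,\mathbb E|h|^2$ and $\mathbb E\|\bar\partial h\|^2=q\,\mathbb E|h|^2$.
- **C3.** If $w'=\rho w+\sqrt{1-|\rho|^2}\,w''$, with $w''$ an independent copy of $w$, then $\mathbb E[h(w')\mid w]=\rho^p\bar\rho^{\,q}h(w)$ for $h\in\mathcal H_{p,q}$.
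- **C4.** For smooth $h$ with polynomially bounded derivatives, $\mathbb E[\bar\partial_jh]=\mathbb E[w_jh]$.

**Lemma S2.** *Let $F_0,\dots,F_m\in\mathbb C^{d\times d}$ and $F(c)=F_0-\sum_ic_iF_i$. For $w\in\mathbb C^d$ define*
$$X=[F_1w,\dots,F_mw],\qquad K(w)=(I-XX^+)\,F(X^+F_0w).$$
*Let $W\in\mathbb C^{d\times2}$ be standard complex Gaussian. Let $u_1,\dots,u_n$ be uniform on the unit sphere of $\mathbb C^2$, independent of each other and of $W$. Then*
$$\mathbb E\Big\|\frac1n\sum_{l=1}^nK(Wu_l)\Big\|_F^2\le\Big(1+\frac mn\Big)\min_{c\in\mathbb C^m}\|F(c)\|_F^2 .$$

*Proof.* **Step 1: regularisation.** Let $c^\circ$ attain the minimum. Multiplying every $F_i$ on the right by the same unitary matrix does not change either side. We may therefore assume that $F(c^\circ)^{\mathsf H}F(c^\circ)=\operatorname{diag}(a_j)$, with $a_j\ge0$.

For $\tau>0$ define the following functions of $w$:
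$$H=X^{\mathsf H}X+\tau I,\qquad c=H^{-1}X^{\mathsf H}F_0w,\qquad \Psi=I-XH^{-1}X^{\mathsf H},\qquad h=F(c)w=\Psi F_0w .$$
Since $H\succeq\tau I$, all are smooth with polynomially bounded derivatives. Also $0\prec\Psi\preceq I$. The quantity $\|\Psi^{1/2}F_0w\|_2^2$ is the minimum over $c'$ of $\|F(c')w\|_2^2+\tau\|c'\|_2^2$. Hence
$$\|h\|_2^2\le\|\Psi^{1/2}F_0w\|_2^2\le\beta(w):=\sum_ja_j|w_j|^2+\tau\|c^\circ\|_2^2 . \tag{S5}$$

Write $X=\sum_jw_jX_j$, with constant matrices $X_j$. Differentiating the relations $Hc=X^{\mathsf H}F_0w$ and $h=F_0w-Xc$ gives
$$\partial h=\Psi F(c),\qquad\bar\partial_jh=-XH^{-1}X_j^{\mathsf H}h . \tag{S6}$$

Since $h(e^{\mathrm i\theta}w)=e^{\mathrm i\theta}h(w)$, C1 gives $h=\sum_qh_q$, where the entries of $h_q$ lie in $\mathcal H_{q+1,q}$. By C2,
$$\mathbb E\|\partial h\|_F^2=\mathbb E\|h\|_2^2+\mathbb E\|\bar\partial h\|_F^2 . \tag{S7}$$

**Step 2: a single linearisation.** Let $\ell=\log\det H$. Direct differentiation gives
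$$\partial_j\ell=\operatorname{tr}(H^{-1}X^{\mathsf H}X_j),\qquad \bar\partial_j\partial_j\ell=\operatorname{tr}(H^{-1}X_j^{\mathsf H}\Psi X_j)=\|H^{-1/2}X_j^{\mathsf H}\Psi^{1/2}\|_F^2\ge0 .$$
In particular, $\sum_jw_j\partial_j\ell=\operatorname{tr}(H^{-1}X^{\mathsf H}X)\le m$.

Because $\|XH^{-1/2}\|_2\le1$, equations (S5) and (S6) yield
$$\|\bar\partial_jh\|_2^2\le\big\|H^{-1/2}X_j^{\mathsf H}\Psi^{1/2}\cdot\Psi^{1/2}F_0w\big\|_2^2\le\beta\,\bar\partial_j\partial_j\ell .$$
Apply C4 first to $\beta\,\partial_j\ell$ and then to $\partial_j\ell$. Since $\bar\partial_j\beta=a_jw_j$,
$$\mathbb E[\beta\,\bar\partial_j\partial_j\ell]=\mathbb E[\beta\,w_j\partial_j\ell]-a_j\,\mathbb E[\bar\partial_j\partial_j\ell]\le\mathbb E[\beta\,w_j\partial_j\ell].$$
Summing over $j$ gives $\mathbb E\|\bar\partial h\|_F^2\le m\,\mathbb E\beta$. Together with (S5) and (S7), this shows that
$$\mathbb E\|\partial h\|_F^2\le(m+1)\,\mathbb E\beta . \tag{S8}$$

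**Step 3: two linearisations.** For $l\ne l'$, the vectors $Wu_l$ and $Wu_{l'}$ have correlation $\rho=u_l^{\mathsf H}u_{l'}$, and $|\rho|^2$ is uniform on $[0,1]$. The entries of $\partial h_q$ lie in $\mathcal H_{q,q}$. By C2 and C3,
$$\mathbb E\big\langle\partial h(Wu_l),\partial h(Wu_{l'})\big\rangle_F=\sum_q(q+1)\,\mathbb E|\rho|^{2q}\;\mathbb E\|h_q\|_2^2=\mathbb E\|h\|_2^2\le\mathbb E\beta .$$
Combining this with (S8),
$$\mathbb E\Big\|\frac1n\sum_l\partial h(Wu_l)\Big\|_F^2\le\frac{(m+1)+(n-1)}{n}\,\mathbb E\beta=\Big(1+\frac mn\Big)\big(\|F(c^\circ)\|_F^2+\tau\|c^\circ\|_2^2\big).$$

As $\tau\downarrow0$, we have $H^{-1}X^{\mathsf H}\to X^+$ for every $w$. Hence $\partial h(w)\to K(w)$ by (S6), and Fatou's lemma completes the proof. □

*Proof of Theorem 8.* Steps 4 and 5 of the algorithm give $x^*-\hat x=J(x^*-x_0)$. The matrix $J$ depends only on the probes and the $u_l$. This proves calibration and the stated equality.

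Let $L=\Sigma_0^{1/2}$ and define
$$E_0=N^{1/2}L,\qquad E_i=N^{1/2}M_iAL,\qquad E(c)=E_0-\sum_ic_iE_i,\qquad R_k=N^{1/2}(I-\Pi_k)N^{-1/2}.$$
The matrix $R_k$ is the Euclidean orthogonal projector with kernel $N^{1/2}V_k$. Thus $R_7R_3=R_7$ and
$$\operatorname{tr}(N\hat\Sigma)=\|R_7E(\bar c)\|_F^2 .$$

Put $F_i=R_3E_i$ for $0\le i\le m$. These matrices depend only on $z_1,z_2,z_3$. Let $J^{\mathrm{av}}$ be the matrix $J$ of (4), built from these three probes. By Proposition 5, there is a $c\in\mathbb R^m$ with $F(c)=R_3N^{1/2}J^{\mathrm{av}}L$. Theorem 4 therefore gives
$$\mathbb E\min_c\|F(c)\|_F^2\le\mathbb E\|N^{1/2}J^{\mathrm{av}}L\|_F^2=\varepsilon_m^2 . \tag{S9}$$

Now condition on $z_1,z_2,z_3$. We can write $\zeta_l=ALw_l$ with $w_l=Wu_l$, where $W$ is standard complex Gaussian. The objective in Step 2 of the algorithm equals $\|F(c)w_l\|_2$. In the notation of Lemma S2, with $X$ evaluated at $w_l$, this means that $c^{(l)}=X^+F_0w_l$.

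The real and imaginary parts of $M_i\zeta_l$ lie in $V_7$. Hence $R_7F_iw_l=R_7N^{1/2}M_i\zeta_l=0$ for $i\ge1$, that is, $R_7X=0$. It follows that $R_7K(w_l)=R_7E(c^{(l)})$. Since $R_7$ and the $E_i$ are real,
$$R_7E(\bar c)=R_7\operatorname{Re}\frac1n\sum_{l=1}^nK(w_l).$$
Neither $R_7$ nor taking the real part increases the Frobenius norm. Lemma S2 then gives
$$\mathbb E\big[\operatorname{tr}(N\hat\Sigma)\mid z_1,z_2,z_3\big]\le\Big(1+\frac mn\Big)\min_c\|F(c)\|_F^2 .$$
Taking expectations and using (S9) completes the proof. □

*Proof of Proposition 9.* Condition on the solver's random variables and fix $k$. Then $Y=\|J_k\omega\|_N^2$ and $Y'=\|x^*-\hat x_k\|_N^2$ are independent. Each has the law of $\sum_i\lambda_ig_i^2$, where the $g_i$ are independent standard Gaussians and $\lambda_i\ge0$. Let $t=\sum_i\lambda_i$. The case $t=0$ is trivial, so assume $t>0$.

For $s>0$,
$$\mathbb Ee^{-sY}=\prod_i(1+2s\lambda_i)^{-1/2}\le(2st)^{-1/2}.$$
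Markov's inequality with $s=1/(2y)$ gives $\mathbb P(Y\le y)\le\sqrt{ey/t}$ for all $y>0$. Therefore
$$\mathbb P\big(Y<\delta_k^2Y'/e\big)\le\delta_k\,\mathbb E\sqrt{Y'/t}\le\delta_k .$$
A union bound over $k$ proves the first claim.

For the second claim, condition on $\omega$ as well. The selected index $k$ and the matrix $J_k$ are then fixed, while $x^*-x_0$ still has law $\mathcal N(0,\Sigma_0)$. Hence $x^*-\hat x_k=J_k(x^*-x_0)$ has law $\mathcal N(0,\hat\Sigma_k)$. □
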